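\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}

\theoremstyle{definition}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{exa}[lma]{Example}
\newtheorem{dfnIntro}[thmIntro]{Definition}

\numberwithin{equation}{section}

\title[Fully noncentral subspaces and zero products]{Fully noncentral invariant subspaces and zero products in prime rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16N60, 16W10. Secondary 16W20, 17B60.}
\keywords{Lie ideals, invariant subspaces, prime rings, square-zero elements, commutators}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gardella, Lee and Thiel that characterizes fully noncentral Lie ideals by invariance under inner automorphisms.
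The proof covers all characteristics and does not require a unit.

The original argument depends on the Lie structure theory of prime rings due to Lanski and Montgomery.
We replace this input by a two-term identity attached to a zero product.
\end{abstract}

\maketitle

%==========================================================
\section{Introduction}

Let $R$ be an associative ring, possibly without unit, with center $Z(R)$ and commutator $[x,y]:=xy-yx$.
An additive subgroup $V\subseteq R$ is called a \emph{Lie ideal} if $[R,V]\subseteq V$, and an \emph{$[R,R]$-submodule} if it satisfies the weaker condition $[[R,R],V]\subseteq V$.
(Products and commutators of additive subgroups always mean the additive subgroups generated by the elementwise products and commutators.)

Herstein showed that a noncentral $[R,R]$-submodule of a simple ring contains $[R,R]$, apart from a four-dimensional case in characteristic~$2$;
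see \cite[Chapter~1]{Her69}.
Lanski and Montgomery \cite{LanMon72} developed the corresponding theory for prime rings.
There one has to exclude the \emph{exceptional} prime rings, namely those that satisfy $2R=\{0\}$ and the standard identity
\[
s_4(x_1,\ldots,x_4):=\sum_{\sigma\in S_4}\operatorname{sign}(\sigma)\,x_{\sigma(1)}x_{\sigma(2)}x_{\sigma(3)}x_{\sigma(4)}=0.
\]
Submodules in these rings were recently studied by Lee \cite{Lee25}.
A prime ideal $P\subseteq R$ is called exceptional if $R/P$ is.

\medskip

A related line of work asks when invariance under inner automorphisms forces a subspace to be, or to contain, a Lie ideal.
Amitsur \cite{Ami56} and Chuang \cite{Chu87} treated simple and prime rings with a nontrivial idempotent.
Gardella, Lee and Thiel \cite{GLT25} obtained a result for algebras that need not be prime, using the following notion, which they adapted from work of Chand and Robert on $C^*$-algebras.

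\begin{dfnIntro}
An additive subgroup $V\subseteq R$ is \emph{fully noncentral} if the only ideal of $R$ containing $[R,V]$ is $R$ itself.
\end{dfnIntro}

An \emph{inner automorphism} of an algebra $A$ is a map $a\mapsto uau^{-1}$ with $u$ invertible in $\widetilde{A}$, where $\widetilde{A}$ is obtained from $A$ by adjoining a unit if there is none.
An element~$x$ is \emph{square-zero} if $x^2=0$, in which case $1+x$ has inverse $1-x$.
The purpose of this paper is to give a simpler proof of the main result of \cite{GLT25}.

\begin{thmIntro}[{\cite[Theorem~5.2]{GLT25}}]
\label{thm:Main}
Let $A$ be an algebra over a field with at least three elements.
Assume that each commutator in $A$ is a sum of square-zero elements, and that each proper ideal of $A$ lies in a non-exceptional prime ideal.
For a fully noncentral subspace $V\subseteq A$, the following conditions are equivalent:
\begin{enumerate}
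\item
Every inner automorphism of $A$ maps $V$ into $V$.
\item
We have $(1+x)V(1-x)\subseteq V$ for every square-zero element $x\in A$.
\item
$V$ contains $[A,A]$.
\item
$V$ is a Lie ideal of $A$.
\item
$V$ is an $[A,A]$-submodule of $A$.
\end{enumerate}
\end{thmIntro}

The substantial implication is `(5)$\Rightarrow$(3)'.
We keep the outline of \cite{GLT25}, which is the only earlier proof known to us:
one constructs an ideal $I$ with $[A,I]\subseteq V$ from the derived series of $V$, and one shows that $I=A$ by passing to prime quotients.
Both steps are simplified here.

For the first step, \cite{GLT25} uses iterated generalized normalizers of $V$ and a six-term commutator identity.
We observe that it suffices to produce a left ideal, which the Leibniz rule does;
see Proposition~\ref{prp:Ideal}.

For the second step, one has to know that an $[R,R]$-submodule $W$ of a non-exceptional prime quotient $R$ is central whenever $[W,W]$ is.
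This is the main difficulty, and in \cite{GLT25} it is handled by quoting \cite[Lemma~11]{LanMon72}.
We prove it directly, using the square-zero elements that Theorem~\ref{thm:Main} provides.
The key is the two-term identity~\eqref{eq:Key}.
One substitution in it settles characteristic~$\neq 2$, and two further substitutions lead to $2$-by-$2$ matrices in characteristic~$2$.
No structure theory of Lie ideals or of PI-rings is needed, nor is the extended centroid.
All references below serve only as attribution or comparison.

%==========================================================
\section{Submodules in arbitrary rings}

In this section, we attach to each $[R,R]$-submodule $V$ an ideal $I$ with $[R,I]\subseteq V$.
The result is a variant of \cite[Corollary~2.6]{GLT25}, and the identities in its proof are those used by Herstein in \cite[Chapter~1]{Her69}.

\medskip

We write $V^{(0)}:=V$ and $V^{(n+1)}:=[V^{(n)},V^{(n)}]$ for the derived series of $V$.

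\begin{prp}
\label{prp:Ideal}
Let $V$ be an $[R,R]$-submodule of a ring $R$.
Then each $V^{(n)}$ is an $[R,R]$-submodule, and $[R,RV^{(3)}R]\subseteq V$.
\end{prp}
\begin{proof}
If $W$ is an $[R,R]$-submodule, then the Jacobi identity shows that $[W,W]$ is one as well, and that $[R,[W,W]]\subseteq[[R,W],W]\subseteq W$.
This gives the first statement, and for $U:=V^{(1)}$ it gives
\[
[R,U]\subseteq V,\qquad [R,V^{(2)}]\subseteq U,\qquad V^{(2)}\subseteq[[R,R],U]\subseteq U.
\]
For $r\in R$ and $s,t\in V^{(2)}$, we get $r[s,t]=[rs,t]-[r,t]s\in U+U^2$.
Hence the left ideal $M:=RV^{(3)}$ is contained in $U+U^2$.

The identity $[r,st]=[rs,t]+[tr,s]$ shows that $[R,U^2]\subseteq[R,U]$.
Since $RM\subseteq M$, it also shows that $[R,MR]\subseteq[R,M]$.
Therefore
\[
[R,MR]\subseteq[R,M]\subseteq[R,U+U^2]\subseteq[R,U]\subseteq V.\qedhere
\]
\end{proof}

%==========================================================
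\section{Prime rings containing square-zero elements}

In this section, we study an $[R,R]$-submodule $W$ of a prime ring through the sets $xWx$ with $x^2=0$.
If $xWx$ vanishes, then $W$ commutes with $x$;
see Lemma~\ref{prp:Vanishing}.
If it does not vanish and $[W,W]$ is central, then $R$ is exceptional;
see Theorem~\ref{prp:NonVanishing}.

\medskip

Recall that a nonzero ring $R$ is \emph{prime} if $aRb=\{0\}$ implies $a=0$ or $b=0$.
In particular, an element $a$ of a prime ring is zero if $aR=\{0\}$ or $RaR=\{0\}$.
The first lemma is classical;
compare \cite[Lemma~1.5]{Her69}.

\begin{lma}
\label{prp:Centralizer}
In a prime ring $R$, every element that commutes with $[R,R]$ is central.
In particular, a prime ring whose commutators are central is commutative.
\end{lma}
\begin{proof}
Let $a$ commute with $[R,R]$, and let $r,s\in R$.
Since $[r,s]s=[rs,s]$, we have $0=[a,[r,s]s]=[r,s][a,s]$.
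Replacing $r$ by $ar$ and using $[ar,s]=a[r,s]+[a,s]r$, we get $[a,s]r[a,s]=0$ for all $r$.
Thus $[a,s]=0$.
\end{proof}

\begin{lma}
\label{prp:Vanishing}
Let $W$ be an $[R,R]$-submodule of a prime ring $R$, and let $x\in R$ satisfy $x^2=0$ and $xWx=\{0\}$.
Then $x$ commutes with $W$.
\end{lma}
\begin{proof}
Let $w\in W$.
The equality $x[t,w]x=0$ holds for $t\in[R,R]$, since then $[t,w]\in W$.
It holds for $t\in Rx$, since $xwx=x^2=0$.
As $rxs=[rx,s]+srx$, it therefore holds for all $t$ in the ideal $I:=RxR$.
For $s,t\in I$, we obtain
\[
0=x[sxt,w]x=\big(x[s,w]x\big)tx+xs[x,w]tx+xs\big(x[t,w]x\big)=xs[x,w]tx.
\]
Thus $xRxR[x,w]RxRx=\{0\}$, and primeness gives $x=0$ or $[x,w]=0$.
\end{proof}

The next proof tests $W$ against elements $brx$ with $xb=0$.
Such elements are a familiar tool in the study of invariant subrings and subgroups, as in \cite{Her83,Chu87}.
The prime ring $\Lambda$ attached to a right ideal at the end of the proof is likewise a standard construction.

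\begin{thm}
\label{prp:NonVanishing}
Let $W$ be an $[R,R]$-submodule of a prime ring $R$ with $[W,W]\subseteq Z(R)$.
If $xWx\neq\{0\}$ for some square-zero element $x\in R$, then $R$ is exceptional.
\end{thm}
\begin{proof}
Fix $v\in W$ such that $c:=xvx\neq0$.
Let $a,b\in R$ satisfy $ab=xb=0$, and let $r\in R$ and $w\in W$.
The element $y:=brx=[br,x]$ is a commutator, so $[y,v]\in W$, and
\[
z:=[[y,v],w]=yvw-vyw-wyv+wvy
\]
is central.
Hence $azb=zab=0$.
Since $ay=yb=0$, this says that
\begin{equation}
\label{eq:Key}
(avb)\,r\,(xwb)+(awb)\,r\,(xvb)=0\qquad\text{whenever } ab=xb=0.
\end{equation}
We make three substitutions in this identity.

\smallskip

Claim~1: \emph{We have $2R=\{0\}$.}
Taking $a=b=x$ and $w=v$, we get $c(2r)c=0$ for all $r\in R$.
Hence $cR(2r)Rc=\{0\}$, and so $2r=0$ by primeness.

\smallskip

Claim~2: \emph{We have $[cr,[cs,ct]]c=0$ for all $r,s,t\in R$.}
Set $l:=[xsxv,xtxv]$ and $w:=[v,l]\in W$.
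Since $xl=0$, we have
\[
xwx=xvlx=csctc-ctcsc=[cs,ct]c.
\]
Taking $a=b=x$ in~\eqref{eq:Key}, we get $cr[cs,ct]c+[cs,ct]crc=0$.
By Claim~1, this is the desired equality.

\smallskip

Now choose $p\in R$ with $cpc\neq0$, and set $b:=xpc$.
Then $xb=0$ and $xvb=cpc\neq0$.

\smallskip

Claim~3: \emph{If $a\in R$ satisfies $ab=avb=0$, then $a=0$.}
Here~\eqref{eq:Key} reads $(awb)r(xvb)=0$, and thus $aWb=\{0\}$.
Given $r,s\in R$, set $l:=[ra,sx]$.
Then $[l,v]\in W$ and $lb=0$, so
\[
0=a[l,v]b=alvb=aras(xvb)-asxr(avb)=aras(xvb).
\]
Hence $aRaR(xvb)=\{0\}$, and so $a=0$.

\smallskip

It remains to turn Claims~2 and~3 into a faithful representation of $R$ of dimension at most two.
Consider the right ideal $J:=cR$.
For $j\in J$, let $\lambda_j\colon J\to J$ be left multiplication by $j$.
These maps form a ring $\Lambda$, which is nonzero since $cpcR\neq\{0\}$.
It is prime:
if $\lambda_j\Lambda\lambda_k=\{0\}$, then $(jJ)R(kJ)\subseteq jJkJ=\{0\}$, so $\lambda_j=0$ or $\lambda_k=0$.
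By Claim~2, commutators in $\Lambda$ are central, so $\Lambda$ is commutative by Lemma~\ref{prp:Centralizer}.
A commutative prime ring has no zero divisors, and hence $\Lambda$ has a field of fractions~$K$.

The map
\[
\varphi\colon J\to\Lambda\oplus\Lambda\subseteq K^2,\qquad
\varphi(j):=(\lambda_{jxp},\lambda_{jvxp}),
\]
is $\Lambda$-linear.
If $\varphi(j)=0$, then $jbR=jvbR=\{0\}$, so $jb=jvb=0$, and $j=0$ by Claim~3.
We may thus regard $J$ as a $\Lambda$-submodule of $K^2$.
Its $K$-span is $E:=\{\mu^{-1}j : 0\neq\mu\in\Lambda,\ j\in J\}$.
Right multiplication by $r\in R$ is $\Lambda$-linear on $J$, so it extends to the $K$-linear map $\mu^{-1}j\mapsto\mu^{-1}(jr)$ on $E$.
This right action of $R$ is faithful, since $cRr=\{0\}$ implies $r=0$.
As $\dim_KE\leq2$, the ring $R$ embeds into $M_2(K)$.

Finally, $M_2(K)$ satisfies $s_4$, which is the smallest noncommutative case of the Amitsur--Levitzki theorem.
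Indeed, $s_4$ is multilinear and alternating, it vanishes if one argument is $1$, and $M_2(K)$ has a four-element basis containing $1$.
Together with Claim~1, this shows that $R$ is exceptional.
\end{proof}

\begin{cor}
\label{prp:Central}
Let $R$ be a non-exceptional prime ring in which each commutator is a sum of square-zero elements.
If $W$ is an $[R,R]$-submodule such that $[W,W]$ is central, then $W$ is central.
\end{cor}
\begin{proof}
By Theorem~\ref{prp:NonVanishing} and Lemma~\ref{prp:Vanishing}, $W$ commutes with all square-zero elements, and hence with $[R,R]$.
Now apply Lemma~\ref{prp:Centralizer}.
\end{proof}

The following example shows what the proof of Theorem~\ref{prp:NonVanishing} reconstructs.

\begin{exa}
Let $R=M_2(\mathbb{F})$ for a field $\mathbb{F}$ of characteristic~$2$, and let $W$ consist of the matrices of trace zero.
Then $[W,W]=Z(R)$.
For $x=e_{12}$ and $v=p=e_{21}$, we get $b=c=e_{12}$.
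The right ideal $J$ is the first row of $R$, the ring $\Lambda$ is $\mathbb{F}$, and $\varphi$ reads off the two entries of the row.
\end{exa}

%==========================================================
\section{Invariant subspaces that contain all commutators}

We now combine Proposition~\ref{prp:Ideal} and Corollary~\ref{prp:Central} to prove the main theorem.
The short arguments for `(3)$\Rightarrow$(1)' and `(2)$\Rightarrow$(5)' are those of \cite[Section~5]{GLT25}.

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
The implications `(1)$\Rightarrow$(2)' and `(3)$\Rightarrow$(4)$\Rightarrow$(5)' are immediate.
Further, (3) implies~(1), since $uvu^{-1}-v=[u,vu^{-1}]$ belongs to $[\widetilde{A},A]=[A,A]$ for $v\in V$ and invertible $u\in\widetilde{A}$.

To show that~(2) implies~(5), let $v\in V$, and let $x\in A$ be square-zero.
For every nonzero scalar $\alpha$, we have
\[
[x,v]-\alpha xvx=\alpha^{-1}\big((1+\alpha x)v(1-\alpha x)-v\big)\in V.
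\]
Using two different values of $\alpha$, we get $xvx\in V$, and then $[x,v]\in V$.
Since commutators are sums of square-zero elements, (5) follows.

To show that~(5) implies~(3), consider the ideal $I:=AV^{(3)}A$.
By Proposition~\ref{prp:Ideal} we have $[A,I]\subseteq V$, so it suffices to prove that $I=A$.
Otherwise, $I$ lies in a non-exceptional prime ideal $P$.
Then $R:=A/P$ satisfies the assumptions of Corollary~\ref{prp:Central}.
The image $W$ of $V$ in $R$ is an $[R,R]$-submodule, and so is each $W^{(n)}$.
We have $RW^{(3)}R=\{0\}$, and hence $W^{(3)}=\{0\}$.
Corollary~\ref{prp:Central} now shows successively that $W^{(2)}$, $W^{(1)}$ and $W$ are central.
Thus $[A,V]\subseteq P$, which is impossible because $V$ is fully noncentral.
\end{proof}

\begin{rmk}
Over a field of characteristic $\neq2$, the proof of Theorem~\ref{prp:NonVanishing} is needed only up to Claim~1, which already gives a contradiction.
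\end{rmk}

\begin{rmk}
Our proof of `(5)$\Rightarrow$(3)' does not involve the scalars, so it applies to additive subgroups of rings.
It does use the assumption of Theorem~\ref{thm:Main} on square-zero elements.
Without that assumption the implication remains true by \cite[Corollary~4.5]{GLT25}, a separate result that relies on \cite{LanMon72} and that we do not reprove.
\end{rmk}

\begin{thebibliography}{GLT25}

\bibitem[Ami56]{Ami56}
S.~A. Amitsur,
\emph{Invariant submodules of simple rings},
Proc. Amer. Math. Soc. \textbf{7} (1956), 987--989.

\bibitem[Chu87]{Chu87}
C.-L. Chuang,
\emph{On invariant additive subgroups},
Israel J. Math. \textbf{57} (1987), 116--128.

\bibitem[GLT25]{GLT25}
E.~Gardella, T.-K. Lee, and H.~Thiel,
\emph{Fully noncentral Lie ideals and invariant additive subgroups in rings},
J. Lond. Math. Soc. (2) \textbf{111} (2025), no.~3, e70127.
Numbering as in arXiv:2409.03362.

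\bibitem[Her69]{Her69}
I.~N. Herstein,
\emph{Topics in ring theory},
University of Chicago Press, Chicago, 1969.

\bibitem[Her83]{Her83}
I.~N. Herstein,
\emph{A theorem on invariant subrings},
J. Algebra \textbf{83} (1983), 26--32.

\bibitem[LM72]{LanMon72}
C.~Lanski and S.~Montgomery,
\emph{Lie structure of prime rings of characteristic~$2$},
Pacific J. Math. \textbf{42} (1972), 117--136.

\bibitem[Lee25]{Lee25}
T.-K. Lee,
\emph{Lie ideals and derivations of exceptional prime rings},
preprint, arXiv:2508.01544, 2025.

\end{thebibliography}

\end{document}
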